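\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathcal{N}}

\title{\sc A short proof for two-sample testing in\\ non-sparse high-dimensional linear models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhu and Bradic introduced a test, called TIERS, for the equality of two high-dimensional
regression vectors. Their main theorem states that under Gaussian designs the test has
asymptotically exact size, however dense the vectors and however heavy-tailed the errors.
We give a short and elementary proof. The critical value is a quantile of $\|\NN(0,\hat Q)\|_\infty$
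for an estimated covariance matrix $\hat Q$, but we never show that $\hat Q$ is accurate. Two
draws from $\NN(0,\hat Q)$ are the images of two nearly orthonormal vectors under a nearly
Gaussian matrix, so they are nearly independent with the correct law. A second-moment
computation then validates the critical value. The only probabilistic inequalities imported
into the proof are the Gaussian and chi-squared tail bounds. The proof covers the whole stated
range $\log p=o(\sqrt n)$, and the accompanying power theorem follows with little extra work.
\end{abstract}

\section{Introduction}

When a linear model has many more features than observations, inference usually starts from a
consistent estimator of the coefficients, and consistency is obtained by assuming sparsity. That
assumption is hard to defend in two-sample problems. Two patient groups may respond to thousands
of genes, and two networks may each have many edges, while the only question is whether they differ.

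\citet{ZB} showed that the Type I error in this problem can be controlled with no assumption on
the coefficients. Their proof combines Gaussian comparison, Gaussian anti-concentration, covariance
estimation and restricted eigenvalue theory. We show that the result has a direct explanation
that needs very little of this machinery.

\subsection{This paper}

We observe two independent i.i.d.\ samples of size $n$ from the models
\begin{equation}\label{eq:model}
y_A=x_A^\top\beta_A+u_A,\qquad y_B=x_B^\top\beta_B+u_B,
\end{equation}
where $\beta_A,\beta_B\in\RR^p$ and the errors are independent of the designs. The null hypothesis
is $H_0:\beta_A=\beta_B$. Our goal is the size theorem of \citet[Theorem 5]{ZB}, which is
Theorem~\ref{thm:size} below. The new proof differs from the original in three ways.
\begin{itemize}
\item[(a)] It uses no Gaussian comparison inequality and no error bound for $\hat Q$. Both are
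replaced by orthonormalizing two random vectors.
\item[(b)] It does not call on Nazarov's inequality. The anti-concentration we need is proved in a
paragraph, by shifting the largest coordinate of a Gaussian vector.
\item[(c)] It uses no restricted eigenvalue theorem for random matrices. One bound, valid along the
solution path, gives all the required properties of the estimator.
\end{itemize}
No lemma of \citet{ZB} is assumed. We also derive their power theorem (their Theorem 6).

\subsection{Previous work}

The test and both theorems are due to \citet{ZB}. We keep three ideas from their proof: the oracle
statistic is exactly Gaussian under $H_0$, the estimator's constraints control its normalized
residual, and the selected scale can be bracketed. Our power argument also follows their
decomposition. \citet{SLZ} use a related moment construction, and \citet{GW} give a different
test for $p$ smaller than the total sample size. We know of no other proof of the size theorem.

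Showing that a random distribution function concentrates by means of two independent draws from
it is a device of \citet{Hoe}. \citet{BK} formulate it for the bootstrap. Closest to our use is
\citet{DZ}, who combine it with near-orthogonality to study random projections, in the tradition of
\citet{DF}. In those formulations there is a fixed limit law. Here the dimension grows, and
anti-concentration takes the place of a continuous limit.

The cone argument for the Dantzig selector comes from \citet{CT} and \citet{BRT}. Transferring an
eigenvalue bound through entrywise closeness of Gram matrices is as in \citet{vdGB}; it replaces the
theorem of \citet{RZ} used in the original proof. Lemma~\ref{lem:anti} is a weak form of the
inequality of \citet{Naz}; see \citet{CCK17}. The idea of pushing a thin shell outward is Nazarov's.
For an invertible covariance matrix we carry it out without facets or surface measures.

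\subsection{Challenges of calibrating the test}

Let $Q$ be the covariance matrix of the oracle statistic. The original proof bounds
$\Delta=\|\hat Q-Q\|_\infty$ and applies Lemma 3.1 of \citet{CCK13}, which compares the two
Gaussian maxima with error of order $\Delta^{1/3}\{1\vee\log(p/\Delta)\}^{2/3}$. This requires
$\Delta\log^2p\to0$, although only $\Delta\sqrt{\log p}\to0$ is verified there. At the rate
$\Delta\asymp\sqrt{n^{-1}\log p}$, that route needs $\log^5p=o(n)$.

Later comparison theorems \citep{FK,Lop,LM} are nearly linear in $\Delta$. They are deeper results,
and their bounds still contain the product $\Delta\log p$, so they need at least $\log^3p=o(n)$.
When the two designs have the same covariance, however, the size theorem claims validity for all
$\log p=o(\sqrt n)$. Avoiding the comparison step therefore both shortens the proof and supplies
this remaining range.

\subsection{Notations and organization of the paper}

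For a matrix $A$, $A_j$ is its $j$th column and $\|A\|_\infty$ is the largest modulus of its
entries. The number of nonzero entries of a vector is $\|\cdot\|_0$, and $e_j$ is the $j$th
coordinate vector. We write $\Gamma(\cdot,A)$ for the distribution function of $\|\xi\|_\infty$
with $\xi\sim\NN(0,A)$, and $\Gamma^{-1}(q,A)=\inf\{x:\Gamma(x,A)\ge q\}$. Limits are taken as
$n,p\to\infty$. The coefficients, covariance matrices and error laws may depend on $n$.

Section~\ref{sec:method} recalls the test. Section~\ref{sec:plug} gives a plug-in principle based
on two replicates, and Section~\ref{sec:theory} states the results. All proofs are in the appendix.

\section{Methodology}\label{sec:method}

\subsection{The convolved model}

Suppose that $x_A\sim\NN(0,\Sigma_A)$ and $x_B\sim\NN(0,\Sigma_B)$, where the eigenvalues of both
matrices lie in a fixed interval $[\kappa_1,\kappa_2]\subset(0,\infty)$. Stack the observations in
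rows, and set $W=X_A+X_B$, $Z=X_A-X_B$, $Y=Y_A+Y_B$ and $U=U_A+U_B$. Then
\begin{equation}\label{eq:conv}
Y=W\theta_*+Z\gamma_*+U,\qquad \theta_*=(\beta_A+\beta_B)/2,\quad\gamma_*=(\beta_A-\beta_B)/2 .
\end{equation}
The rows of $W$ are i.i.d.\ $\NN(0,\Sigma)$ with $\Sigma=\Sigma_A+\Sigma_B$. Regressing $Z$ on $W$
gives
\[
Z=W\Pi_*+V,\qquad \Pi_*=\Sigma^{-1}(\Sigma_A-\Sigma_B).
\]
The rows of $V$ are i.i.d.\ $\NN(0,Q)$ for some $Q$. Since $V$ and $W$ are jointly Gaussian and
uncorrelated, and $U$ is independent of the designs, $V$, $W$ and $U$ are mutually independent.

The eigenvalues of $\Sigma$ and $Q$ lie in $[2\kappa_1,2\kappa_2]$. Indeed, a row of $(W,Z)$ is
$\sqrt2$ times an orthogonal image of $(x_A,x_B)$, so its covariance matrix has its eigenvalues in
this interval. The matrix $\Sigma$ is a diagonal block of that matrix, and $Q^{-1}$ is a diagonal
block of its inverse.

\subsection{The estimator and the test}

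Fix a tuning parameter $\eta>0$. For a response $H\in\RR^n$ and a level $\sigma\ge0$, let
\[
\hat b(\sigma)\in\arg\min\big\{\|b\|_1:\ \|W^\top(H-Wb)\|_\infty\le n\eta\sigma\big\}.
\]
Call $\sigma$ \emph{admissible} if $\|H-W\hat b(\sigma)\|_2^2\ge n\sigma^2/2$. The Auto-aDaptive
Dantzig Selector (ADDS) is $\tilde b=\hat b(\tilde\sigma)$, where $\tilde\sigma$ is the largest
admissible level. As in \citet{ZB}, solutions are understood to be chosen as measurable functions
of $(H,W)$ for which this largest level exists. The two constraints give, for every $H$,
\begin{equation}\label{eq:self}
\|W^\top(H-W\tilde b)\|_\infty\le n\eta\tilde\sigma\le\sqrt{2n}\,\eta\,\|H-W\tilde b\|_2 .
\end{equation}

Let $\tilde\theta$ and $\tilde\Pi_j$ be the ADDS estimators for $H=Y$ and $H=Z_j$, and put
\[
\hat V=Z-W\tilde\Pi,\qquad \hat Q=n^{-1}\hat V^\top\hat V,\qquad
r=\frac{Y-W\tilde\theta}{\|Y-W\tilde\theta\|_2},\qquad T_n=\|\hat V^\top r\|_\infty .
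\]
TIERS rejects $H_0$ at level $\alpha$ when $T_n>\Gamma^{-1}(1-\alpha,\hat Q)$. This is Algorithm 1
of \citet{ZB}. Their statistic is undefined when $Y=W\tilde\theta$. We set $r=e_1$ in that case, so
that no condition is needed to exclude it.

\section{A high-dimensional plug-in principle}\label{sec:plug}

The following principle asks for no rate of convergence of $\hat Q$. It asks only that two
simulated copies of the statistic be close to independent variables with the target law.

\begin{thm}\label{thm:plug}
Let $Q$ be a deterministic $p\times p$ covariance matrix whose eigenvalues are at least a constant
$\lambda>0$. Let $S_0$ be a statistic and $\hat Q$ a covariance matrix computed from the data. Given
the data, let $S_1$ and $S_2$ be independent with distribution function $\Gamma(\cdot,\hat Q)$.
Suppose that there are random variables $M_0,M_1,M_2$, each with distribution function
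$\Gamma(\cdot,Q)$, such that $M_1$ and $M_2$ are independent and
\[
S_k-M_k=o_P\big(1/\sqrt{\log p}\big),\qquad k=0,1,2.
\]
Then $\PP\big(S_0>\Gamma^{-1}(1-\alpha,\hat Q)\big)\to\alpha$ for every $\alpha\in(0,1)$.
\end{thm}

For TIERS, each $S_k$ will be $\|\hat V^\top g\|_\infty$ for some vector $g$, and $M_k$ will be
$\|V^\top a\|_\infty$ for a nearby unit vector $a$ independent of $V$.

\section{Theoretical results}\label{sec:theory}

\subsection{ADDS properties}

The following statement is deterministic. Write $\hat\Sigma=n^{-1}W^\top W$.

\begin{lem}\label{lem:adds}
Let $H=Wb+\varepsilon$ with $\|b\|_0\le m$ and $\rho=\|\varepsilon\|_2/\sqrt n>0$. Suppose that,
for some $\tau\in[1,\sqrt2)$,
\begin{equation}\label{eq:addscond}
\|W^\top\varepsilon\|_\infty\le n\eta\tau\rho,\qquad
m\|\hat\Sigma-\Sigma\|_\infty\le\frac{\kappa_1}{4},\qquad
4\eta\sqrt{\frac m{\kappa_1}}\le\frac1\tau-\frac1{\sqrt2}.
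\end{equation}
Then $\|\tilde b-b\|_1\le24m\eta\rho/\kappa_1$ and $0<\|H-W\tilde b\|_2\le2\sqrt n\,\rho$.
\end{lem}

\subsection{Size properties}

Let $s=\max_j\|\Pi_{*,j}\|_0$ and $\omega^2=\max_k\Sigma_{k,k}$.

\begin{assumption}\label{as:size}
(i) The designs are $\NN(0,\Sigma_A)$ and $\NN(0,\Sigma_B)$, with eigenvalues in $[\kappa_1,\kappa_2]$.\\
(ii) $s=o\big(\sqrt{n/\log^3p}\big)$ and $\log p=o(\sqrt n)$.\\
(iii) $\eta\asymp\sqrt{n^{-1}\log p}$, with $\eta\ge c_0\,\omega\sqrt{n^{-1}\log p}$ for a constant
$c_0>\sqrt2$.
\end{assumption}

\begin{thm}\label{thm:size}
Let Assumption~\ref{as:size} and $H_0$ hold. Then, for arbitrary $\beta_A=\beta_B$ and arbitrary
error distributions,
\[
\PP\big(T_n>\Gamma^{-1}(1-\alpha,\hat Q)\big)\to\alpha\qquad\text{for every }\alpha\in(0,1).
\]
\end{thm}

\begin{rem}
Conditions (i) and (ii) are those of \citet{ZB}. Condition (iii) makes explicit a constant that they
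leave implicit. Their proof (of their Lemma 11) requires that, with probability tending to one,
$\|W^\top V_j\|_\infty\le n\eta Q_{j,j}^{1/2}$ and $\|V_j\|_2^2\ge3nQ_{j,j}/4$ for all $j$. This
implies the event in \eqref{eq:feas} below with $\tau=2/\sqrt3$, and obtaining that event is our only
use of $c_0$. Our proof therefore covers every tuning that theirs does. Some lower bound on the
constant is necessary; see Appendix~\ref{app:tuning}.
\end{rem}

\subsection{Power properties}

\begin{assumption}\label{as:power}
Assumption~\ref{as:size} holds, $\|\beta_A+\beta_B\|_0+s\|\beta_A-\beta_B\|_0=o(\sqrt n/\log p)$, and
$\EE|u_A|^{2+\delta}\vee\EE|u_B|^{2+\delta}\le\kappa_3$ for constants $\delta,\kappa_3>0$.
\end{assumption}

\begin{thm}\label{thm:power}
Let Assumption~\ref{as:power} hold. There is a constant $K>0$, depending only on $\kappa_2$,
$\kappa_3$ and $\delta$, such that if $\|Q\gamma_*\|_\infty\ge K(1+\|\gamma_*\|_2)\sqrt{n^{-1}\log p}$,
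then $\PP\big(T_n>\Gamma^{-1}(1-\alpha,\hat Q)\big)\to1$ for every $\alpha\in(0,1)$.
\end{thm}

\section*{Conclusions and discussions}

The statistic and its simulated copies arise by applying the same matrix $\hat V^\top$ to different
vectors, and this is why the calibration works. The two rate conditions have separate roles. The
bound on $s$ allows $\hat V$ to be replaced by $V$, and $\log p=o(\sqrt n)$ allows two Gaussian
vectors to be replaced by orthonormal ones. The argument relies on the Gaussianity of $V$. It does
not address the modified test that \citet{ZB} propose for non-Gaussian designs, nor their lower bounds.

\appendix

\section{Proofs}

We use two standard tail bounds \citep[see, e.g.,][Chapter 2]{Wai}. If $\xi\in\RR^p$ is a centered
Gaussian vector with coordinate variances at most $\bar\sigma^2$, then
\begin{equation}\label{eq:gauss}
\PP(\|\xi\|_\infty>t)\le2p\,e^{-t^2/(2\bar\sigma^2)},\qquad t>0.
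\end{equation}
A chi-squared variable with $n$ degrees of freedom satisfies
\begin{equation}\label{eq:chi}
\PP(|\chi^2_n/n-1|>t)\le2e^{-nt^2/8},\qquad 0<t<1.
\end{equation}
If $G$ is $V$ or $W$, and $a\in\RR^n$ is independent of $G$, then conditioning on $a$ in
\eqref{eq:gauss} gives
\begin{equation}\label{eq:max}
\|G^\top a\|_\infty=\|a\|_2\;O_P\big(\sqrt{\log p}\big).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:plug}}

Write $F=\Gamma(\cdot,Q)$ and $\hat F=\Gamma(\cdot,\hat Q)$. Let $x=x_n$ be any deterministic
sequence, and let $h=c/\sqrt{\log p}$ with $c>0$ fixed. By Lemma~\ref{lem:anti} below, the symmetric
difference of the events $\{S_k\le x\}$ and $\{M_k\le x\}$ has probability at most
\[
\PP(|S_k-M_k|>h)+\PP(x-h<M_k\le x+h)\le30c/\sqrt\lambda+o(1).
\]
Since $c$ is arbitrary, this probability tends to zero. Hence $\PP(S_0\le x)=F(x)+o(1)$, and
\[
\EE\hat F(x)=\PP(S_1\le x)=F(x)+o(1),\qquad
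\EE\hat F(x)^2=\PP(S_1\le x,\,S_2\le x)=F(x)^2+o(1).
\]
It follows that $\EE\{\hat F(x)-F(x)\}^2\to0$.

Fix $0<\nu<\alpha\wedge(1-\alpha)$. As $F$ is continuous, there are $x^\pm$ with
$F(x^\pm)=1-\alpha\pm\nu$. With probability tending to one, $\hat F(x^-)<1-\alpha<\hat F(x^+)$, and
then $x^-\le\Gamma^{-1}(1-\alpha,\hat Q)\le x^+$. Up to $o(1)$, the rejection probability thus lies
between $\PP(S_0>x^+)\to\alpha-\nu$ and $\PP(S_0>x^-)\to\alpha+\nu$. Let $\nu\downarrow0$. \qed

\subsection{Proof of Lemma~\ref{lem:adds}}

Take any $\sigma\ge\tau\rho$, and let $d=\hat b(\sigma)-b$. The vector $b$ is feasible at level
$\sigma$, so $\|\hat\Sigma d\|_\infty\le2\eta\sigma$ and $\|b+d\|_1\le\|b\|_1$. With $J$ the support
of $b$, the latter gives $\|d_{J^c}\|_1\le\|d_J\|_1$, and hence $\|d\|_1^2\le4m\|d\|_2^2$. Since the
eigenvalues of $\Sigma$ are at least $2\kappa_1$,
\[
\frac{\kappa_1}2\|d\|_1^2\le m\,d^\top\Sigma d
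\le m\,d^\top\hat\Sigma d+\frac{\kappa_1}4\|d\|_1^2
\le2m\eta\sigma\|d\|_1+\frac{\kappa_1}4\|d\|_1^2 .
\]
Therefore $\|d\|_1\le8m\eta\sigma/\kappa_1$ and
$\|Wd\|_2^2/n\le2\eta\sigma\|d\|_1\le16m\eta^2\sigma^2/\kappa_1$. Put $\zeta=1/\tau-1/\sqrt2$, so
that $\zeta<0.3$. The last condition in \eqref{eq:addscond} now yields
\begin{equation}\label{eq:path}
\big|\,n^{-1/2}\|H-W\hat b(\sigma)\|_2-\rho\,\big|\le\zeta\sigma\qquad\text{for all }\sigma\ge\tau\rho.
\end{equation}
At $\sigma=\tau\rho$ we have $\rho-\zeta\sigma=\sigma/\sqrt2$. This level is therefore admissible, so
$\tilde\sigma\ge\tau\rho>0$ and the residual is nonzero. At $\sigma=\tilde\sigma$, admissibility and
\eqref{eq:path} give $\tilde\sigma/\sqrt2\le\rho+\zeta\tilde\sigma$, so $\tilde\sigma\le3\rho$.
Substituting this in the bound on $\|d\|_1$ and in \eqref{eq:path} proves the lemma. \qed

\subsection{Proof of Theorem~\ref{thm:size}}

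We apply Theorem~\ref{thm:plug} with $\lambda=2\kappa_1$.

\medskip\noindent\textbf{Step 1: replace $\hat V$ by $V$.}
Fix $\tau\in[1,\sqrt2)$ with $\tau c_0>2$, and let $\rho_j=\|V_j\|_2/\sqrt n$. Given $V$, the vector
$W^\top V_j/\|V_j\|_2$ is $\NN(0,\Sigma)$. By \eqref{eq:gauss},
\begin{equation}\label{eq:feas}
\PP\big(\|W^\top V_j\|_\infty\le n\eta\tau\rho_j\text{ for all }j\big)\ge1-2p^{\,2-\tau^2c_0^2/2}\to1 .
\end{equation}
Next apply \eqref{eq:chi}, with $t=5\sqrt{n^{-1}\log p}$, to the squared norms of the at most $3p^2$
vectors $V_j$ and $W_k\pm W_l$. Since $4W_k^\top W_l=\|W_k+W_l\|_2^2-\|W_k-W_l\|_2^2$, with
probability tending to one
\begin{equation}\label{eq:gram}
\max_j\rho_j^2\le4\kappa_2,\qquad\|\hat\Sigma-\Sigma\|_\infty\le10\kappa_2\sqrt{n^{-1}\log p}.
\end{equation}
We have $s\sqrt{n^{-1}\log p}\to0$. So on these events and for large $n$, Lemma~\ref{lem:adds}
applies with $m=s$ to all the regressions $Z_j=W\Pi_{*,j}+V_j$ at once, and
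$\max_j\|\tilde\Pi_j-\Pi_{*,j}\|_1=O_P(s\eta)$. Now $\hat V-V=W(\Pi_*-\tilde\Pi)$. By H\"older's
inequality, every random vector $a$ with $\|W^\top a\|_\infty=O_P(\sqrt{\log p})$ satisfies
\begin{equation}\label{eq:replace}
\|(\hat V-V)^\top a\|_\infty=O_P\big(s\log p/\sqrt n\big)=o_P\big(1/\sqrt{\log p}\big).
\end{equation}

\medskip\noindent\textbf{Step 2: the test statistic.}
Let $S_0=T_n$ and $M_0=\|V^\top r\|_\infty$. Under $H_0$ we have $Y=W\theta_*+U$. The unit vector $r$
is then a function of $(W,U)$, hence independent of $V$, and $V^\top r\sim\NN(0,Q)$. Moreover,
$\|W^\top r\|_\infty\le\sqrt{2n}\,\eta+\|W^\top e_1\|_\infty=O_P(\sqrt{\log p})$ by \eqref{eq:self}
and \eqref{eq:max}. Thus \eqref{eq:replace} gives $S_0-M_0=o_P(1/\sqrt{\log p})$.

\medskip\noindent\textbf{Step 3: two replicates.}
Let $g_1,g_2\sim\NN(0,I_n/n)$ be independent of each other and of the samples, and set
$S_k=\|\hat V^\top g_k\|_\infty$. Given the data, $\hat V^\top g_1$ and $\hat V^\top g_2$ are
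independent $\NN(0,\hat Q)$ vectors.

Let $a_1,a_2$ be the Gram--Schmidt orthonormalization of $g_1,g_2$, and set
$M_k=\|V^\top a_k\|_\infty$. Given $(g_1,g_2)$, the vectors $V^\top a_1$ and $V^\top a_2$ are jointly
Gaussian, each $\NN(0,Q)$, with cross-covariance $(a_1^\top a_2)Q=0$. Hence $M_1$ and $M_2$ are
independent with distribution function $\Gamma(\cdot,Q)$.

Since $\|g_k\|_2=1+O_P(n^{-1/2})$ and $a_1^\top g_2\sim\NN(0,1/n)$, we have
$\|g_k-a_k\|_2=O_P(n^{-1/2})$. By \eqref{eq:max} and \eqref{eq:replace}, for $k=1,2$,
\[
|S_k-M_k|\le\|V^\top(g_k-a_k)\|_\infty+\|(\hat V-V)^\top g_k\|_\infty
=O_P\big(\sqrt{n^{-1}\log p}\big)+o_P\big(1/\sqrt{\log p}\big).
\]
The right side is $o_P(1/\sqrt{\log p})$ because $\log p=o(\sqrt n)$. Theorem~\ref{thm:plug}
completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:power}}

Step 1 above did not use $H_0$, and neither did the bound on $\|W^\top r\|_\infty$. So
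$T_n=\|V^\top r\|_\infty+o_P(1)$. Also, by Lemma~\ref{lem:adds} and \eqref{eq:gram},
$\max_j\hat Q_{j,j}\le16\kappa_2$ with probability tending to one. On that event, \eqref{eq:gauss}
shows that for large $p$
\begin{equation}\label{eq:crit}
\Gamma^{-1}(1-\alpha,\hat Q)\le\sqrt{32\kappa_2\log(2p/\alpha)}\le6\sqrt{\kappa_2\log p}.
\end{equation}

By \eqref{eq:conv}, $Y=Wb+\varepsilon$ with $b=\theta_*+\Pi_*\gamma_*$ and $\varepsilon=V\gamma_*+U$.
Here $m=\|b\|_0=o(\sqrt n/\log p)$, and $\varepsilon$ is independent of $W$. Let
$\rho=\|\varepsilon\|_2/\sqrt n$, which is almost surely positive because $\gamma_*\ne0$. Arguing as
for \eqref{eq:feas} and using \eqref{eq:gram}, we see that \eqref{eq:addscond} holds with probability
tending to one. Lemma~\ref{lem:adds} then gives $\|\tilde\theta-b\|_1\le24m\eta\rho/\kappa_1$ and
$0<\|Y-W\tilde\theta\|_2\le2\sqrt n\rho$.

Put $\Lambda=1+\|\gamma_*\|_2$. Apply \eqref{eq:chi} to $V\gamma_*$, and the weak law of large numbers
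to the squared errors, which are uniformly integrable. This gives $\rho\le C\Lambda$ with probability
tending to one, for a constant $C=C(\kappa_2,\kappa_3,\delta)$.

Choose $j$ with $|(Q\gamma_*)_j|=\|Q\gamma_*\|_\infty$. The variable $V_j^\top\varepsilon$ is a sum
of $n$ i.i.d.\ terms with mean $(Q\gamma_*)_j$ and variance $O(\Lambda^2)$. By \eqref{eq:max},
\[
|V_j^\top W(\tilde\theta-b)|\le\|W^\top V_j\|_\infty\|\tilde\theta-b\|_1
=O_P(m\Lambda\log p)=o_P(\sqrt n\,\Lambda).
\]
Hence $V_j^\top(Y-W\tilde\theta)=n(Q\gamma_*)_j+O_P(\sqrt n\,\Lambda)$. With probability tending to one,
\[
T_n\ge\frac{|V_j^\top(Y-W\tilde\theta)|}{2\sqrt n\,C\Lambda}-o_P(1)
\ge\frac K{2C}\sqrt{\log p}-O_P(1).
\]
In view of \eqref{eq:crit}, the choice $K=14C\sqrt{\kappa_2}$ proves the theorem. \qed

\subsection{Technical tools}

\begin{lem}\label{lem:anti}
Let $p\ge2$ and $\xi\sim\NN(0,Q)$, where the eigenvalues of $Q$ are at least $\lambda>0$. For all
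$x\in\RR$ and $h>0$,
\[
\PP(x<\|\xi\|_\infty\le x+h)\le15h\sqrt{\lambda^{-1}\log p}+2/p .
\]
\end{lem}

\begin{proof}
Let $\Omega=Q^{-1}$ and $L=2\sqrt{\lambda^{-1}\log p}$. Since $\Omega\xi\sim\NN(0,\Omega)$ and
$\Omega_{j,j}\le1/\lambda$, \eqref{eq:gauss} gives $\PP(\|\Omega\xi\|_\infty>L)\le2/p$. Let $B$ be the
set of $y\in\RR^p$ such that $x<\|y\|_\infty\le x+h$, $\|\Omega y\|_\infty\le L$, and a unique
coordinate $j=j(y)$ has the largest modulus. Ties have probability zero and $2e^2<15$, so it suffices
to show that $\PP(\xi\in B)\le e^2hL$.

For $0\le t\le1/L$ and $y\in B$, define $\varphi_t(y)=y+t\,\mathrm{sign}(y_j)e_j$. This map preserves
$j$ and the sign of $y_j$, and it is a translation once these are fixed. It is therefore injective
and preserves Lebesgue measure. The density $f$ of $\xi$ satisfies
\[
\log\frac{f(y)}{f(\varphi_t(y))}=t\,\mathrm{sign}(y_j)(\Omega y)_j+\frac{t^2\Omega_{j,j}}2
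\le tL+\frac{t^2}{2\lambda}\le2,
\]
so $\PP(\xi\in\varphi_t(B))\ge e^{-2}\,\PP(\xi\in B)$. Because
$\|\varphi_t(y)\|_\infty=\|y\|_\infty+t$, the sets $\varphi_{kh}(B)$ with
$k=0,1,\dots,\lfloor1/(hL)\rfloor$ are disjoint. There are more than $1/(hL)$ of them, and their
probabilities sum to at most one.
\end{proof}

\section{The constant in the tuning parameter}\label{app:tuning}

This example is not used in the proofs. It shows that Theorem~\ref{thm:size} fails if
Assumption~\ref{as:size}(iii) is reduced to $\eta\asymp\sqrt{n^{-1}\log p}$ with an arbitrary constant.
Take $\Sigma_A=\Sigma_B=I_p/2$, $p=n^3$ and $\eta=\frac12\sqrt{n^{-1}\log p}$. For a fixed unit vector
$a$, the coordinates of $W^\top a$ are independent standard normal variables, so
\[
\PP\big(\|W^\top a\|_\infty\le\sqrt{\log p}\big)\le\exp\big(-p^{1/2-o(1)}\big)=\exp\big(-n^{3/2-o(1)}\big).
\]
The unit sphere has a $(1/n)$-net with at most $(3n)^n$ points, and by \eqref{eq:chi} all columns of
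$W$ have norm at most $2\sqrt n$ with probability tending to one. A union bound shows that, with
probability tending to one, every unit vector $a$ satisfies
$\|W^\top a\|_\infty>\sqrt{\log p}-2/\sqrt n>\sqrt{2n}\,\eta$. By \eqref{eq:self}, every ADDS residual
then vanishes. Thus $\hat V=0$, and the rejection probability tends to zero.

\end{document}
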